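# The Boutroux ansatz without integrability: asymptotics of $y''=P(x,y)$ in arbitrary degree

Claude

*Autonomous unpublished manuscript*

**Abstract.** A Boutroux ansatz is proved for polynomial equations $y''=cy^n+a_{n-2}(x)y^{n-2}+\cdots+a_0(x)$ of any degree $n\ge2$, with no assumption of integrability. Along slowly bending paths to infinity the rescaled energy of every solution converges. Its limit is either a critical value of the potential or the minimum point of an explicit convex function. In the non-critical case the solution is locally asymptotic to the inverse of a hyperelliptic integral. For $y''=6y^2-6x^\mu$ all solutions on all rays are treated, and a constant phase shift is shown to exist for $\mu>4/9$, this bound being sharp. The $\mathrm{sn}$-representation of the fifth Painlevé transcendents persists under non-integrable perturbations.

## 1. Introduction

The equation
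$$
\frac{d^2y}{dx^2}=cy^n+a_{n-2}(x)y^{n-2}+\cdots+a_0(x),\qquad n\ge2,\quad c\ne0, \tag{E}
$$
with polynomial coefficients $a_k(x)$, not all constant, includes the Painlevé equations $(\mathrm P_{\rm I})$ and $(\mathrm P_{\rm II})$. A term in $y^{n-1}$ can always be removed by translating $y$. In general the movable singularities of (E) are branch points. They are algebraic for $y''=cy^{2k}+x$ [16] and under suitable resonance conditions [6], and otherwise logarithms appear.

Boutroux [2] found that a general Painlevé transcendent behaves near infinity like an elliptic function. The modulus of this function depends only on the direction, and is determined by the Boutroux equations. Proofs by isomonodromy, which also express the phase shift through monodromy data, are given in [7], [14] and, for $(\mathrm P_{\rm V})$, by Shimomura [17]. Without isomonodromy, Joshi and Kruskal [11] and Joshi and Liu [12] derived the slow modulation of the energy by averaging, and Duistermaat and Joshi [4] studied the limit sets of $(\mathrm P_{\rm I})$. Costin, Costin and Huang [3] constructed asymptotic constants of motion.

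Outside the Painlevé class, truncated solutions of $y''=6y^2-x^\mu$ and $y''=2y^3+x^\mu y$ have been analysed [9], [10], [15]. For autonomous equations of higher degree, the relation to straight-line flows on hyperelliptic curves was exploited by Grinevich and Santini [8]. We know of no earlier asymptotic description of the general solution of (E) for $n\ge4$. There the limiting curve has genus at least two, and the Boutroux equations are overdetermined because the energy is the only free modulus.

Here we show that the Boutroux ansatz is a property of the whole class (E). The Boutroux equations are replaced by the minimisation of a convex function, and isomonodromy by the ergodic theorem of Kerckhoff, Masur and Smillie [13]. In higher genus our paths bend slightly, by an arbitrarily small angle. Some restriction on the path is necessary (Proposition 2.4), but we do not settle the case of exactly straight rays in higher genus. No connection formulas are claimed.

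The results are stated in Section 2. Section 3 continues the solutions and bounds their energy. Section 4 computes mean values on the limiting curve, from which the general theorems are derived in Section 5. Section 6 treats the phase shift in genus one. Properties of the modulus are collected in Section 7.

We write $f\ll g$ for $f=O(|g|)$, and $f\asymp g$ when also $g\ll f$. Further, $\operatorname{sgn}w=w/|w|$, $d^2u$ is Lebesgue measure on $\mathbb C$, and $\nabla=\partial_{\operatorname{Re}E}+i\partial_{\operatorname{Im}E}$.

## 2. Main results

Put $N=n+1$, $a=\max_k \deg a_k/(n-k)$ and $b=1+(n-1)a/2$. The substitution $y=x^au$, $X=x^b/b$ takes (E) to
$$
u''+\frac{\alpha}{X}u'=\partial_u\mathcal V(X,u),\qquad \alpha=\frac{(n+3)a}{2b}>0. \tag{2.1}
$$
Here $\mathcal V$ is a polynomial in $u$ with constant leading coefficient. In any sector its coefficients are holomorphic and differ by $O(X^{-\sigma})$, for some $\sigma>0$, from those of
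$$
V(u)=v_Nu^N+v_{N-2}u^{N-2}+\cdots+v_1u,\qquad v_N\neq0 .
$$
Only these properties are used, so real powers of $x$ are also allowed. With $p=u'$, the *energy* $E=p^2/2-\mathcal V(X,u)$ satisfies
$$
\frac{dE}{dX}=-\frac{\alpha p^2}{X}-\partial_X\mathcal V . \tag{2.2}
$$

Let $\Sigma=\{-V(u)\mid V'(u)=0\}$ be the set of critical energies. For $\phi\in\mathbb R$ define
$$
G_\phi(E)=\lim_{R\to\infty}\iint_{|u|<R}\bigl(|E+V(u)|-|V(u)|\bigr)d^2u-\pi\operatorname{Re}(\bar\kappa e^{2i\phi}E),\qquad \kappa=\frac{4v_{N-2}}{(N^2-4)v_N}.
$$
This function is strictly convex and has a unique minimum point $E_\phi$ (Proposition 7.1), which we call the *Boutroux modulus*. For $E\notin\Sigma$ set
$$
\mathcal A(E)=\iint_{\mathbb C}\frac{d^2u}{|E+V(u)|}.
$$

Let $\Gamma$ be a path $X(t)$, $t\ge t_0$, with $X'(t)=e^{i\theta(t)}$ and $\theta'(t)\to0$. It is *admissible with direction* $\phi$ if the distribution of $\theta(t)$ modulo $2\pi$ on $[t_0,T]$ converges weakly, as $T\to\infty$, to a probability measure $\nu$ with
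$$
\int e^{i\theta}d\nu=\ell e^{i\phi},\qquad \ell>0 .
$$
Then $X(t)\sim\ell e^{i\phi}t$. An admissible path is *diffuse* if $\nu$ is absolutely continuous.

Rays are admissible. For small $\varepsilon>0$, the choice $\theta(t)=\phi+\varepsilon\sin\vartheta(t)$, with $\vartheta'$ decreasing to $0$ and $t\vartheta'\to\infty$, gives a diffuse path. Its distance from the ray is $O(1/\vartheta')$, which may grow as slowly as we please.

### 2.1. Hyperelliptic asymptotics

**Theorem 2.1.** *Let $\Gamma$ be diffuse with direction $\phi$, and let $t_0$ be large in terms of $\Gamma$ and the equation. Every solution of (2.1) holomorphic at $X(t_0)$ continues along $\Gamma$, apart from a discrete set of singular points, each of which may be bypassed on either side. For any such continuation there exists $E_\infty\in\{E_\phi\}\cup\Sigma$ such that, for every large $R$,*
$$
E(X(t))\to E_\infty\quad\text{as } t\to\infty \text{ through the set where } |u|\le R. \tag{2.3}
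$$
*Moreover:*

(i) *If $E_\infty\notin\Sigma$, every sequence $u(X(t_j)+z)$ with $t_j\to\infty$ and $u(X(t_j))$ bounded has a subsequence converging near $z=0$ to an inverse $U(z)$ of*
$$
z=\int^U\frac{du}{\sqrt{2(E_\phi+V(u))}} .
$$
*For every continuous function $\chi$ on the Riemann sphere,*
$$
\lim_{T\to\infty}\frac1T\int_{t_0}^T\chi(u(X(t)))\,dt=\frac1{\mathcal A(E_\phi)}\iint_{\mathbb C}\frac{\chi(u)\,d^2u}{|E_\phi+V(u)|}.
$$

(ii) *If $E_\infty\in\Sigma$, then $V'(u)\to0$ and $u'\to0$ as $t\to\infty$ outside a set of density zero.*

*If $n=2$, or if $n=3$ and $v_1=0$, the continuation and (2.3) hold on every admissible path, in particular on every ray.*

Case (ii) is a weak form of truncation. When $E_\phi$ is not critical, case (i) is the general one in the following sense.

**Theorem 2.2.** *Let $\Gamma$ be as in Theorem 2.1, and suppose that $E_\phi\notin\Sigma$. There is a closed set $\mathcal N\subset\mathbb C$ of measure zero with the following property. If $K$ is a compact set of pairs $(u,p)$ with $p^2/2-V(u)\notin\mathcal N$, and $t_1$ is large in terms of $K$, then $E_\infty=E_\phi$ for every solution with $(u,u')\in K$ at $X(t_1)$.*

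**Corollary 2.3.** *For $y''=cy^n+x$ with $n\ge3$ one has $E_\phi=0\notin\Sigma$ for all $\phi$. Hence, on diffuse paths, a solution either falls under (ii) or satisfies*
$$
\tfrac12(y')^2-\tfrac{c}{n+1}y^{n+1}-xy=o(x^{1+1/n})
$$
*on the part of the path where $y\ll x^{1/n}$.*

**Proposition 2.4.** *For $y''=cy^n+x$ with $n\ge4$, and any $E_*$ sufficiently near $0$, there are a solution and a path to infinity, within bounded distance of the ray $\arg X=\phi$, along which $u$ is bounded and $E\to E_*$.*

### 2.2. Elliptic representation and the phase shift

For $y''=6y^2-6x^\mu$ with $\mu>0$, equation (2.1) is
$$
u''+\frac\alpha Xu'=6u^2-6-\frac{a(a-1)}{b^2X^2}u,\qquad a=\frac\mu2,\quad b=\frac{\mu+4}4,\quad\alpha=\frac{5\mu}{\mu+4}, \tag{2.4}
$$
and $\Sigma=\{\pm4\}$. The case $\mu=1$ is $(\mathrm P_{\rm I})$.

**Theorem 2.5.** (i) *Along any ray $\arg X=\phi$, every solution of (2.4) satisfies $u\to1$, or $u\to-1$, or $E_\infty=E_\phi$.*

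*Now let $\phi\notin\frac\pi2\mathbb Z$, in which case $E_\phi\ne\pm4$, and let $E_\infty=E_\phi$. Write $\wp$ for the Weierstrass function with $g_2=12$ and $g_3=-2E_\phi$.*

(ii) *If $\mu>4/9$, there is a constant $X_0$ such that*
$$
u(X)=\wp(X-X_0)+O(X^{-\varepsilon})\qquad\text{for every }\varepsilon<\min\Bigl(1,\frac{9\mu-4}{\mu+4}\Bigr)
$$
*on the ray, outside discs of any fixed radius about the poles of $\wp(X-X_0)$.*

(iii) *If $\mu\le4/9$, the limit $B=\lim X^\alpha(E-E_\phi)$ exists in the sense of (2.3). It is non-zero for a non-empty open set of solutions. If $B\ne0$, no constant $X_0$ gives $u=\wp(X-X_0)+o(1)$.*

Finally, for $\gamma_0\in\mathbb C$ and any rational function $\mathcal R$, consider
$$
y''=\Bigl(\frac1{2y}+\frac1{y-1}\Bigr)(y')^2-\frac{\alpha}{x}y'+\gamma_0\frac yx-\frac{y(y+1)}{2(y-1)}+\frac{\mathcal R(y)}{x^2}. \tag{2.5}
$$
For $0<|\phi|<\pi/2$ let $A_\phi\ne0,1$ be the solution, constructed in [17, §8], of the Boutroux equations
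$$
\operatorname{Re}e^{i\phi}\oint\sqrt{\frac{A-\psi^2}{1-\psi^2}}\,d\psi=0\quad\text{on all cycles}.
$$

**Theorem 2.6.** *Let $\alpha>1/2$ and $0<|\phi|<\pi/2$. Each solution in a non-empty open set of solutions of (2.5) admits, along a path to infinity within bounded distance of the ray $\arg x=\phi$, the representation*
$$
\frac{y+1}{y-1}=A_\phi^{1/2}\operatorname{sn}\bigl((x-x_0)/2+O(x^{-\varepsilon});A_\phi^{1/2}\bigr)
$$
*with a constant $x_0$, for every $\varepsilon<\min(1,2\alpha-1)$.*

*Remark 2.1.* Equation $(\mathrm P_{\rm V})$ is a special case with $\alpha=1$. For it, Theorem 2.6 recovers the form of [17, Theorem 2.1] on an open set of solutions, though not the monodromy formula for $x_0$.

## 3. Basic facts

Fix an admissible path $\Gamma$, and put $\rho=(1+|E|)^{1/N}$.

### 3.1. Local solutions around movable singularities

**Lemma 3.1.** *Let $R$ and $|X_1|$ be large, and suppose that $|u|\ge R\rho$ at $X_1$. Then there is a point $X_*$, with $r_1=|X_1-X_*|\asymp|u(X_1)|^{1-N/2}$, such that $u$ continues holomorphically to the spiral domain*
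$$
\mathcal D:\quad 0<|X-X_*|<3r_1,\qquad|\arg(X-X_*)-\arg(X_1-X_*)|<2\pi .
$$
*In $\mathcal D$, with a constant $c_1\neq0$,*
$$
u=c_1(X-X_*)^{-2/(N-2)}(1+O(R^{-1/2})),\qquad p^2=2v_Nu^N(1+O(R^{-1/2})).
$$

*Proof.* Set $H=p^2/2-v_Nu^N$, so that $H\ll R^{-1}u^N$ at $X_1$. Choose the root $(2v_Nu^N)^{1/2}$ close to $p$, and take
$$
w=-\frac2{N-2}(2v_N)^{-1/2}u^{1-N/2}
$$
as independent variable in the domain $0<|w|<4|w_1|$, $|\arg w-\arg w_1|<3\pi$. As long as $|H|\le|v_Nu^N|/2$ and $|X-X_1|\le1$, we have
$$
\frac{dX}{dw}=\Bigl(1+\frac H{v_Nu^N}\Bigr)^{-1/2},\qquad\frac{dH}{du}=-\frac{\alpha p}X+O(u^{N-2})\ll|u|^{N-3/2}.
$$
Integrate from $w_1$ along a circular arc and then a radius. This gives $H\ll R^{-1/2}u^N$ and $X-X_1\ll w_1$, so the assumed inequalities persist throughout the domain.

Hence $X$ has a limit $X_*$ as $w\to0$, and $X-X_*=w(1+O(R^{-1/2}))$. The map $\log w\mapsto\log(X-X_*)$ is uniformly close to the identity on a half-strip. By Rouché's theorem it has a holomorphic inverse on the smaller half-strip corresponding to $\mathcal D$. ∎

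### 3.2. The deformed path and boundedness of the energy

Suppose that Lemma 3.1 applies at $X_1=X(t_1)$. Let $t_2$ be the first later time with $|X(t_2)-X_*|=2r_1$. The arc of $\Gamma$ between these times is nearly straight. So $t_2-t_1\asymp r_1$, and $\arg(X-X_*)$ stays within $3\pi/2$ of its initial value. This remains true if the arc meets $X_*$ and bypasses it by a small semicircle.

Replace the arc by the one with the same ends in $\mathcal D$ on which $\log(X-X_*)$ is linear in $t$. We call the new arc a *detour*. It does not alter the branch of $u$, and its speed is bounded. On the detour $|u|\le2|u(X_1)|$, and at its end $|u|\le2^{-1/(N-2)}|u(X_1)|$. On both the detour and the removed arc $|u|\ge R/5$.

Whatever the initial values, finitely many detours lead to a point where $|u|<R\rho$. From there we follow $\Gamma$ until $|u|=R\rho$, make a detour, and repeat. Denote the resulting *deformed path* by $\tilde X(t)$.

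**Lemma 3.2.** *Fix a large $R$, and start at a sufficiently large time $t_1$ with $|u|<R\rho$. Then the construction continues for all $t\ge t_1$. On the deformed path,*
$$
u,\ p,\ E\ll1,\qquad dE/dt\ll1/t,\qquad \tilde X-X\ll1,\qquad\tilde X'\ll1,
$$
*and the radii of the detours are bounded below. The constants depend on the solution only through an upper bound for $\rho(t_1)$.*

*Proof.* By (2.2), a detour changes $E$ by $O(\rho^{N/2+1}/t)$, and so changes $\rho$ by a factor $1+O(1/t)$. Each detour therefore ends in the region $|u|<R\rho$. Along the whole deformed path $u\ll\rho$ and $p^2\ll\rho^N$.

Put $\beta=2\alpha/(N+2)$ and $\tilde E=E+\beta up/X$. From (2.1),
$$
(up)'=(1+N/2)p^2-NE+O(\rho^{N-1}+\rho^{N/2+1}/t).
$$
The terms in $p^2$ cancel in $\tilde E'$. Since $N/2+1\le N-1/2$, we obtain
$$
(X^{N\beta}\tilde E)'\ll t^{N\beta-1}\rho^{N-1/2}.
$$
Integration shows that $\rho_*=\max_{[t_1,t]}\rho$ satisfies $\rho_*^N\ll\rho(t_1)^N+\rho_*^{N-1/2}$. Thus $\rho_*\ll\rho(t_1)$. The radii $r_1\asymp(R\rho)^{1-N/2}$ are bounded below, so the detours cannot accumulate, and the remaining assertions follow. ∎

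## 4. Mean values on the limiting curve

For $E\notin\Sigma$ let $C_E$ be the compact Riemann surface of $p^2=2(E+V(u))$, and put
$$
\omega=du/p,\qquad\lambda=p\,du=p^2\omega .
$$
The coordinate $z=\int\omega$ makes $C_E$ a flat surface of area $\mathcal A(E)$. Its only possible cone points lie over $u=\infty$.

A *$\theta$-segment* is a straight path of direction $\theta$ in this coordinate, where a point at infinity, if met, is bypassed by an infinitesimal semicircle. These are the solutions of $U''=V'(U)$ of energy $E$, continued along segments of direction $\theta$.

### 4.1. Space mean of $\lambda$

Near each point at infinity write $\lambda=d\Lambda_\infty+r\,du/u$, where $\Lambda_\infty$ is meromorphic and has no constant term. The constant $r$ vanishes if $N$ is odd, or if $N=4$ and $v_1=0$.

Choose a smooth function $F$ on the affine curve equal to $\Lambda_\infty+r\log|u|$ near these points. Put $\lambda_0=\lambda-dF$, so that $\lambda_0=ir\,d\arg u$ near infinity. With $\beta_\theta=\operatorname{Im}(e^{-i\theta}\omega)$, the mean over $C_E$ of the value of $\lambda_0$ on the unit vector of direction $\theta$ is
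$$
M(E,\theta)=\frac1{\mathcal A(E)}\int_{C_E}\lambda_0\wedge\beta_\theta .
$$
Let $D(E)=\lim_{R\to\infty}\iint_{|u|<R}\operatorname{sgn}(E+V(u))\,d^2u$. This limit exists by Proposition 7.1.

**Lemma 4.1.** $\ \mathcal A(E)M(E,\theta)=2e^{i\theta}D(E)-2\pi\kappa e^{-i\theta}$.

*Proof.* The area element is $d^2u/|p|^2$ on each of the two sheets. Hence
$$
\int_{|u|<R}\lambda\wedge\beta_\theta=2e^{i\theta}\iint_{|u|<R}\operatorname{sgn}(E+V)\,d^2u .
$$
On each boundary curve $\log|u|$ is constant and $\oint\beta_\theta=0$. Stokes' theorem therefore gives
$$
\int_{|u|<R}dF\wedge\beta_\theta=\frac{e^{-i\theta}}{2i}\oint\Lambda_\infty\omega-\frac{e^{i\theta}}{2i}\oint\Lambda_\infty\bar\omega ,
$$
where the contour covers $|u|=R$ twice. The expansion
$$
p=(2v_N)^{1/2}u^{N/2}\Bigl(1+\frac{v_{N-2}}{2v_N}u^{-2}+O(u^{-3})\Bigr)
$$
yields $\Lambda_\infty/p=2u/(N+2)+\kappa/u+O(u^{-2})$. So $\oint\Lambda_\infty\omega=4\pi i\kappa$.

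The primitive of $\omega$ vanishing at infinity contains only powers $u^j$ with $j\le-1/2$. By orthogonality on the circle, only the same powers of $\Lambda_\infty$ contribute to $\oint\Lambda_\infty\bar\omega$. This integral is thus $O(1/R)$. ∎

### 4.2. Time means

We use the theorem of Kerckhoff, Masur and Smillie [13]: *for every non-zero holomorphic 1-form on a compact Riemann surface, the straight-line flow is uniquely ergodic in almost every direction.* In such a direction, the mean of a continuous function over a straight segment avoiding the cone points tends to its area mean, uniformly as the length tends to infinity.

**Lemma 4.2.** *Let $E\notin\Sigma$. For almost every $\theta$, uniformly over $\theta$-segments $\gamma$ of length $T\to\infty$ with ends in a fixed set $|u|\le\mathrm{const}$,*
$$
\frac1T\int_\gamma\lambda\to M(E,\theta), \tag{4.1}
$$
*and the mean over $\gamma$ of any continuous function on $C_E$ tends to its area mean. If $N=3$, or if $N=4$ and $v_1=0$, then (4.1) holds for every $\theta$.*

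*Proof.* Take a uniquely ergodic direction in which no straight segment has both ends at infinity. The latter condition excludes only countably many directions. Then $\gamma$ meets infinity at most once and may be cut there, which proves the assertion on continuous functions.

We have $\int_\gamma\lambda=\int_\gamma\lambda_0+O(1)$. Split $\lambda_0$ into a continuous form vanishing near infinity and a remainder supported in the flat $\varepsilon$-discs about infinity. Unique ergodicity applies to the first part.

Near infinity, $d\arg u$ is a constant multiple of $d\arg z$ plus a smooth form. So each passage through an $\varepsilon$-disc contributes $O(1)$ to the integral of the remainder. Each passage also spends time at least $\varepsilon$ in the $2\varepsilon$-disc, whose area is $O(\varepsilon^2)$. For large $T$ there are therefore $O(\varepsilon T)$ passages. The area mean of the remainder is $O(\varepsilon)$ as well, since $\lambda_0\ll|dz|/|z|$. Letting $\varepsilon\to0$ gives (4.1).

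In the last two cases $C_E$ is a torus and $\lambda_0$ is smooth and closed. Then $\lambda_0=c'\omega+c''\bar\omega+df$ with $f$ smooth, and (4.1) is immediate. ∎

**Lemma 4.3.** *Let $E\in\Sigma$, and fix a neighbourhood of the equilibria $\{p=V'(u)=0\}$. For all but countably many $\theta$, the time spent outside this neighbourhood by a $\theta$-segment of energy $E$ is uniformly bounded.*

*Proof.* On each component of the compactified normalisation of the curve, $\omega$ has at least one pole, and all its poles lie over equilibria. Mark the points at infinity. Exclude the countably many directions of closed trajectories and of segments joining marked points.

In any other direction, the trajectories issuing from the marked points cut the surface into finitely many half-planes and parallel strips [18, §§10–11]. The complement of the given neighbourhood meets each piece in a bounded set. A $\theta$-segment lies in the closures of at most two pieces, and the lemma follows. ∎

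## 5. Proofs of Theorems 2.1 and 2.2

In this section the solutions are taken on their deformed paths, with a common bound for $\rho$.

### 5.1. The averaged equation

Let $f(t)$ denote either $p^2\tilde X'(t)$ or $\chi(u,p)$, where $\chi$ is continuous and is constant for $|u|\ge R/5$. The corresponding mean over a $\theta$-segment $\gamma$ is $T^{-1}\int_\gamma\lambda$ or $T^{-1}\int_\gamma\chi\,|dz|$.

**Lemma 5.1.** *Fix $E_0$. Suppose that for $\nu$-almost every $\theta$ these means at energy $E_0$ converge to $m(\theta)$, uniformly as in Lemma 4.2, where $m$ is continuous. Then for each $\varepsilon>0$ there is a neighbourhood $\mathcal U$ of $E_0$ such that*
$$
\frac1{ht}\int_t^{(1+h)t}f(\tau)\,d\tau=\int m\,d\nu+O(\varepsilon)
$$
*whenever $h>0$, $t\ge t(h,\varepsilon)$ and $E\in\mathcal U$ on $[t,(1+h)t]$.*

*Proof.* For an integer $T$ let $O_T$ be the set of $\theta_0$ for which there is $\varepsilon'>0$ such that, for all the solutions considered,
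$$
\Bigl|\frac1T\int_\tau^{\tau+T}f-m(\theta(\tau))\Bigr|<\varepsilon\quad\text{if}\quad|\theta(\tau)-\theta_0|+|E(\tau)-E_0|+\frac1\tau<\varepsilon'. \tag{5.1}
$$
This set is open. We claim that a direction $\theta_0$ satisfying the hypothesis belongs to $O_T$ for all large $T$.

Consider solutions and times $\tau_j\to\infty$ with $\theta(\tau_j)\to\theta_0$ and $E(\tau_j)\to E_0$. Enlarge $[\tau_j,\tau_j+T]$ by $O(1)$ so that it contains only whole detours. After translation, these arcs of $\Gamma$ converge to a segment of direction $\theta_0$.

By Lemma 3.2 the number of detours is bounded. Along a subsequence the detours converge, and the solutions converge to a solution of $U''=V'(U)$ of energy $E_0$. The estimates of Lemma 3.1 pass to the limit in each spiral domain. So the limit path is homotopic, in the affine curve, to a $\theta_0$-segment $\gamma$ of length $T+O(1)$ with bounded ends.

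Hence $\int f$ tends to $\int_\gamma\lambda$ or to $\int_\gamma\chi\,|dz|$. In the second case we use that $\chi$ has the same constant value on the detours and on the removed arcs. For large $T$ this limit differs from $Tm(\theta_0)$ by less than $\varepsilon T/2$. No such sequence can then violate (5.1), and the claim follows.

By Fatou's lemma $\nu(O_T)\to1$. Choose $T$ and an open set $O'$ with $\overline{O'}\subset O_T$ and $\nu(O')>1-\varepsilon$. By compactness, the estimate in (5.1) holds when $\theta(\tau)\in O'$, $\tau$ is large and $E(\tau)$ lies in some neighbourhood $\mathcal U$ of $E_0$. Now average it over $\tau\in[t,(1+h)t]$, where the distribution of $\theta(\tau)$ tends to $\nu$. ∎

By a *limit curve* we mean a locally uniform limit of functions $s\mapsto E_j(t_je^s)$, $s\ge0$. Here $t_j\to\infty$, and the $E_j$ are energies of solutions, possibly all the same. Since $dE/dt\ll1/t$, every such sequence has a convergent subsequence. The use of such curves together with a Lyapunov function is familiar from stochastic approximation [1].

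**Proposition 5.2.** *Let $\Gamma$ be as in Theorem 2.1. Outside $\Sigma$, every limit curve satisfies*
$$
\frac{dE}{ds}=-\frac{2\alpha}{\mathcal A(E)}\nabla G_\phi(E). \tag{5.2}
$$

*Proof.* Let $E_0\notin\Sigma$ be a point of the curve. Take $h$ so small that the energies stay in the neighbourhood $\mathcal U$ of Lemma 5.1. Equation (2.2) and Lemmas 4.2 and 5.1 give
$$
E((1+h)t)-E(t)=-\frac{\alpha h}{\ell e^{i\phi}}\Bigl(\int M(E_0,\theta)\,d\nu+O(\varepsilon+h)\Bigr)+o(1).
$$
Since $\int e^{\pm i\theta}d\nu=\ell e^{\pm i\phi}$, Lemma 4.1 and (7.1) show that
$$
\int M(E_0,\theta)\,d\nu=\frac{2\ell e^{i\phi}}{\mathcal A(E_0)}\nabla G_\phi(E_0).
$$
Let $t\to\infty$ along the sequence, then $h\to0$, and then $\varepsilon\to0$. We obtain (5.2) for the right derivative. This suffices, because the right-hand side is continuous outside $\Sigma$. ∎

*Remark 5.1.* For $(\mathrm P_{\rm I})$ and $(\mathrm P_{\rm II})$, equation (5.2) is the modulation equation of [11] and [12, (2.13)] written in gradient form.

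**Lemma 5.3.** *Let $[g_1,g_2]$, with $g_1<g_2$, contain no value of $G_\phi$ on $\Sigma\cup\{E_\phi\}$. After a sufficiently late time, common to all the solutions considered, $G_\phi(E(t))$ cannot pass from $g_1$ to $g_2$.*

*Proof.* Otherwise take a sequence of such passages. Let $t_j\to\infty$ be the last times at level $g_1$ before $g_2$ is reached. The duration of a passage in the variable $s$ is bounded below. So there is a limit curve with $G_\phi=g_1$ at $s=0$ and $G_\phi\ge g_1$ for small $s>0$. But (5.2) gives $dG_\phi/ds=-2\alpha|\nabla G_\phi|^2/\mathcal A<0$ at $s=0$. ∎

### 5.2. Proof of Theorem 2.1

The continuation was constructed in Section 3. By Lemma 5.3 the bounded function $G_\phi(E(t))$ converges. It is therefore constant on every limit curve of the solution. By (5.2), all accumulation points of $E(t)$ lie in the finite set $\Sigma\cup\{E_\phi\}$. They form a connected set, so $E(t)$ tends to some $E_\infty$ along the deformed path.

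We may repeat the construction, from a later time, with any larger $R$. The removed arcs lie in $|u|\ge R/5$. For large $R$ the new deformed path thus contains all late points of $\Gamma$ on the old one, and the limit is the same. This proves (2.3).

The first assertion of (i) follows from (2.3) by continuous dependence on initial values and parameters. For the second, approximate $\chi$ uniformly by functions constant near $\infty$, and apply Lemmas 4.2 and 5.1 with $E_0=E_\phi$ and $h=1$.

For (ii), take $\chi\ge0$ vanishing near the equilibria and equal to $1$ outside a slightly larger neighbourhood of them. By Lemmas 4.3 and 5.1 its time mean is zero. Shrinking the neighbourhood gives (ii). ∎

### 5.3. Proof of Theorem 2.2

Let $\mathcal N$ be the complement of the set of points whose trajectories under (5.2) stay outside $\Sigma$ and tend to $E_\phi$. It is closed, because $E_\phi$ is attracting.

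Trajectories of (5.2) are reparametrised gradient lines of $G_\phi$. A gradient line starting in $\mathcal N\setminus\Sigma$ must run into a point of $\Sigma$, where $\nabla G_\phi\ne0$. By the last estimate of Proposition 7.1, the time $s=\int\mathcal A\,|dE|/(2\alpha|\nabla G_\phi|)$ needed for this is finite.

Since $\Delta G_\phi=\mathcal A$, the flow (5.2) multiplies the measure $\mathcal A\,d^2E$ by $e^{-2\alpha s}$. Surround the points of $\Sigma$ by circles of radius $r$. The points outside them whose trajectories reach the circles within time $S$ have measure at most
$$
Se^{2\alpha S}\oint2\alpha|\nabla G_\phi|\,|dE|\ll r .
$$
Letting $r\to0$ and then $S\to\infty$ shows that $\mathcal N$ has measure zero.

Choose $G_\phi(E_\phi)<g_1<g_2<\min_\Sigma G_\phi$, and take $R$ large in terms of $K$. Any limit curve of solutions starting in $K$ at times $t_j\to\infty$ is a trajectory of (5.2) tending to $E_\phi$. By compactness, for large $t_1$ every solution starting in $K$ enters the region $G_\phi<g_1$. By Lemma 5.3 it then stays in $G_\phi<g_2$, and so $E_\infty=E_\phi$. ∎

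### 5.4. Proofs of Corollary 2.3 and Proposition 2.4

Here $V=cu^N/N+u$ has simple zeros, and $\kappa=0$. For $\zeta^n=1$ we have $V(\zeta u)=\zeta V(u)$, whence $G_\phi(\zeta E)=G_\phi(E)$. Uniqueness of the minimum gives $E_\phi=0$, and the corollary follows.

Now let $n\ge4$. On $C_0$ we have $d(up)=(1+N/2)\lambda-nu\omega$. The forms $\omega$ and $u\omega$ are holomorphic and independent. So the vectors
$$
\Pi_\gamma=\Bigl(\oint_\gamma\omega,\,-\alpha\oint_\gamma\lambda\Bigr)
$$
span $\mathbb C^2$ over $\mathbb R$, and the same holds on $C_{E_*}$ for small $E_*$. Every point of $\mathbb C^2$ is then within a fixed distance $C$ of some $\Pi_\gamma$.

Represent the cycles by loops with a common base point, avoiding $p=0$ and $u=\infty$. Continue a solution with $u$ as independent variable along such a loop $\gamma$. If $E-E_*\ll1/X$, then by (2.2) the pair $(X,X(E-E_*))$ changes by $\Pi_\gamma+o(1)$.

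Start with $X_j=je^{i\phi}$ and $E_j=E_*$ for a large $j$. At each step choose a loop, from a fixed finite set, which keeps $(X_j-je^{i\phi},\,X_j(E_j-E_*))$ in the ball of radius $C+1$. The resulting path proves Proposition 2.4. ∎

## 6. Proofs of Theorems 2.5 and 2.6

### 6.1. Truncated solutions

We prove Theorem 2.5 (i). The symmetry $(u,X)\mapsto(-u,iX)$ interchanges $E=\pm4$. By Theorem 2.1 and Proposition 7.3, it is enough to show that $E\to4$ and $\cos\phi\ne0$ imply $u\to1$.

Put $w=|u-1|+|p|$ on the deformed ray, and suppose that $w\not\to0$. Every limit of translates of $u$ is either $U\equiv1$ or
$$
U=1+3\sinh^{-2}(\sqrt3(z-z_0)).
$$
On a line of direction $\phi$, the latter tends exponentially to $1$ at both ends and has $|U-1|\ge3$ where $\operatorname{Re}(z-z_0)=0$. Moreover $\int (U')^2dz=J$ along the line, where $J=\pm48\sqrt3/5$ depends only on the sign of $\cos\phi$.

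Take a maximal $L_0$-separated sequence $t_k$ in the set $\{w\ge1\}$, with $L_0$ large. The description of the limits shows that $t_{k+1}-t_k\to\infty$. It also shows that for any small $r$ there is $L$ such that $w\le r$ on $I_k=[t_k+L,\,t_{k+1}-L]$ for large $k$.

The equilibrium $u=1$ has exponents $\pm\sqrt{12}\,e^{i\phi}$, with non-zero real parts. Variation of constants gives, for some $c'>0$,
$$
w(t)\ll r\bigl(e^{-c'(t-t_k-L)}+e^{-c'(t_{k+1}-L-t)}\bigr)+t^{-2}\qquad(t\in I_k). \tag{6.1}
$$
By (2.2), the change of $E$ over $I_k$ is $O(r^2/t_k+\int_{I_k}t^{-3}dt)$. Over $[t_k-L,t_k+L]$ it is $-\alpha e^{-i\phi}(J+\varepsilon_k)/t_k$, where $\varepsilon_k$ is small when $L$ and $k$ are large. Since $E$ converges, it follows that $\sum1/t_k<\infty$.

Suppose that $t_{k+1}-t_k>2C\log t_{k+1}$ with $C$ large, and put $\tau=t_{k+1}-C\log t_{k+1}$. By (6.1), $E(\tau)-4\ll\tau^{-2}$. On the other hand, summing the changes of $E$ after time $\tau$ gives
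$$
|E(\tau)-4|\ge\frac{\alpha|J|}2\sum_{j>k}\frac1{t_j}-O(\tau^{-2}).
$$
These are incompatible for large $k$. Thus $t_{k+1}-t_k\ll\log t_{k+1}$, so $t_k\ll k\log k$ and $\sum1/t_k=\infty$. This contradiction proves (i). ∎

### 6.2. Estimates for the modulus and the phase

Both (2.4) and (2.5) have the form
$$
u''+\frac\alpha Xu'=V'(u)+\frac{W'(u)}X+O(X^{-2}). \tag{6.2}
$$
In each case we fix an energy $E_*$ and a solution $U(z)$ of $q^2=2(E_*+V(U))$, where $q=U'$.

**(I)** For (2.4), take $V=2u^3-6u$, $W=0$, $E_*=E_\phi$ and $U=\wp$.

**(II)** For (2.5), put $X=x$ and $(y+1)/(y-1)=\cosh u$. Then $V=\frac18\cosh^2u$ and $W=-\frac12\gamma_0\cosh u$. With $A=A_\phi$, take $E_*=-A/8$ and $\cosh U=A^{1/2}\operatorname{sn}(z/2;A^{1/2})$.

Let $\mathcal Z$ be the $z$-plane with small discs removed about the zeros and poles of $q^2$ and about the singular points of the last term of (6.2). Put
$$
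\eta=\operatorname{Im}(e^{-i\phi}z),\qquad\Lambda=\int q^2dz,\qquad\Omega=-\int q^{-2}dz .
$$
The function $\Lambda$ is meromorphic, and for some constant $b_0$,
$$
\Lambda-b_0\eta\ \text{ is doubly periodic, hence bounded on }\mathcal Z. \tag{6.3}
$$
In case (I) this is Proposition 7.3. In case (II) it follows from Lemma 7.2, the Boutroux equations, and the Legendre relation $\mathcal E_{\mathbf a}\Omega_{\mathbf b}-\mathcal E_{\mathbf b}\Omega_{\mathbf a}=4\pi i$ of [17, §5]. In the notation of that paper, the periods of $\Lambda$ and $z$ are $-\mathcal E_{\mathbf a,\mathbf b}/2$ and $2\Omega_{\mathbf a,\mathbf b}$.

We also need the Picard–Fuchs identity for incomplete integrals (cf. [12]),
$$
\Omega=m\Lambda+h(U)/q, \tag{6.4}
$$
which is checked by differentiation. In cases (I) and (II), respectively,
$$
m=\frac5{36(16-E_*^2)},\qquad h(u)=\frac m5(-8u^4+72u^2+8E_*u-96),
$$
$$
m=\frac{16}{A(1-A)},\qquad h(u)=-\frac m4\sinh u\cosh u .
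$$
It follows that
$$
\Lambda\,d\Omega=d\bigl(m\Lambda^2/2+\Lambda h(U)/q\bigr)-h(U)\,dU .
$$
In case (II) we also have $W d\Omega=2\gamma_0(1-A)^{-1}d(\sinh U/q)$. Consequently $\Lambda$, $\Omega$ and
$$
\Psi=\int(W-\alpha\Lambda)\,d\Omega
$$
are bounded on any part of $\mathcal Z$ where $\eta$ is bounded.

For a solution with $\delta=p^2/2-V(u)-E_*$ small, write $u=U(z)$ and $p=q(1+2\delta/q^2)^{1/2}$. Along a path $z(t)\in\mathcal Z$ with $z'\ll1$ and $|X|\asymp t$, equation (6.2) becomes
$$
dX=dz+\delta\,d\Omega+\tfrac32\delta^2q^{-4}dz+O(\delta^3)\,dt, \tag{6.5}
$$
$$
d\delta=-\frac\alpha X(d\Lambda+\delta\,dz)+\frac{dW}X+O(|\delta|^2t^{-1}+t^{-2})\,dt. \tag{6.6}
$$
We consider two kinds of such paths, defined for $t\ge t_1$:

**(a)** $z(t)-e^{i\phi}t\ll1$ and $X(t_1)-z(t_1)\ll1$;

**(b)** $X(t)-e^{i\phi}t\ll1$.

In case (a), $|X|\asymp t$ follows from (6.5) as long as $\delta$ is small.

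**Lemma 6.1.** *Let $0<\gamma<\min(\alpha,1)$. If $\delta_1=\delta(t_1)$ and $1/t_1$ are small, then*
$$
\delta(t)\ll(|\delta_1|+1/t_1)(t/t_1)^{-\gamma}.
$$
*If $\alpha<1$, the limit $B=\lim X^\alpha\delta$ exists, and $B-X(t_1)^\alpha\delta_1\ll t_1^\alpha(|\delta_1|^2+1/t_1)$.*

*Proof.* We work on an interval on which $\delta$ remains small. First we find a bounded function $\Lambda_1(t)$ with
$$
d\Lambda=d\Lambda_1+O(|\delta|^2+1/t)\,dt. \tag{6.7}
$$
In case (a) take $\Lambda_1=\Lambda$.

In case (b) the function $\xi=\operatorname{Im}(e^{-i\phi}X)$ is bounded, and (6.5) gives
$$
d\eta=d\xi-\operatorname{Im}(e^{-i\phi}\delta\,d\Omega)+O(\delta^2)\,dt .
$$
By (6.3) and (6.4), $\Omega_1=\Omega-mb_0(\eta-\xi)$ is bounded, and $d\Omega=d\Omega_1+O(\delta)\,dt$. Since $d\delta\ll dt/t$, we get
$$
d\eta=d\bigl(\xi-\operatorname{Im}(e^{-i\phi}\delta\Omega_1)\bigr)+O(|\delta|^2+1/t)\,dt .
$$
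Together with (6.3) this proves (6.7).

Put $\hat\delta=\delta+(\alpha\Lambda_1-W)/X$, so that $\hat\delta=\delta+O(1/t)$. Equations (6.5)–(6.7) give
$$
d(X^\alpha\hat\delta)\ll(t^{\alpha-1}|\hat\delta|^2+t^{\alpha-2})\,dt. \tag{6.8}
$$
While $|\hat\delta|$ is small in terms of $\alpha-\gamma$, Gronwall's inequality yields the first estimate. That estimate keeps $\delta$ small for all $t$. For the second assertion, choose $\gamma>\alpha/2$ and integrate (6.8) to infinity. ∎

**Lemma 6.2.** *Under the same assumptions, if $1/2<\gamma<\min(\alpha,1)$, then $X-z=X_0+O(t^{1-2\gamma})$ with a constant $X_0$. In case (I), if $\alpha\le1/2$ and $B\ne0$, then $X-z$ is unbounded.*

*Proof.* As long as $\eta$ is bounded we may take $\Lambda_1=\Lambda$. Then $\delta\,d\Omega=\hat\delta\,d\Omega+d\Psi/X$ and $d\hat\delta\ll(|\delta|/t+t^{-2})\,dt$. So (6.5) becomes
$$
d\bigl(X-z-\hat\delta\Omega-\Psi/X\bigr)=\tfrac32\delta^2q^{-4}dz+O(|\delta|^3+|\delta|/t+t^{-2})\,dt. \tag{6.9}
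$$
With $\delta\ll t^{-\gamma}$, this proves the first assertion in case (a).

In case (b), restart at a late time $t_2$, and translate $z$ by a period so that $\eta(t_2)\ll1$. As long as $X-z$ stays within distance $1$ of its value at $t_2$, the function $\eta$ is bounded. By (6.9), $X-z$ then moves by only $O(t_2^{1-2\gamma})$. Hence $\eta$ is bounded for all $t\ge t_2$, and the same conclusion follows.

Now let $\alpha\le1/2$ and $B\neq0$ in case (I), and suppose that $X-z$ is bounded. Then $\eta$ is bounded too. Differentiating (6.4) with respect to $E_*$ at fixed $U$ gives $\int3q^{-4}dz=mz+O(1)$. Integration of (6.9) by parts now yields
$$
X-z=\frac{mB^2}2\,(1+o(1))\int^X X^{-2\alpha}dX+O(1).
$$
This is unbounded because $m\neq0$, a contradiction. ∎

### 6.3. Completion of the proofs

For Theorem 2.5, add to the deformed ray small arcs around the zeros of $p$. These zeros are simple and $u$ is holomorphic near them, so the branch is unchanged. We obtain a path of kind (b) on which $\delta\to0$.

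The condition $\alpha>1/2$ means $\mu>4/9$, and $2\alpha-1=(9\mu-4)/(\mu+4)$. Thus Lemma 6.2 gives (ii) on this path. The estimate extends to the neighbourhoods of the zeros of $p$ by continuous dependence. For large $R$, the other removed arcs lie inside the excluded discs.

For (iii), note that $\delta=E-E_\phi+O(X^{-2})$. Lemma 6.1 gives the limit $B$. It also shows that $B\neq0$ whenever $|\delta_1|$ is small and $t_1|\delta_1|$ is large. If $u=\wp(X-X_0)+o(1)$, then also $p=\wp'(X-X_0)+o(1)$, since the second derivatives are bounded away from the poles. Then $X-z$ is bounded, and Lemma 6.2 forces $B=0$.

For Theorem 2.6, fix a path $z(t)$ in $\mathcal Z$ with $z(t)-e^{i\phi}t\ll1$. Solve for $(X,\delta)$ along it, with $t_1$ large, $|X(t_1)-z(t_1)|<1$ and $\delta_1$ small. These data describe an open set of solutions, since $p\ne0$. By Lemma 6.1 the solution exists for all $t\ge t_1$. By Lemma 6.2, $z=x-x_0+O(x^{1-2\gamma})$. Substitution into $(y+1)/(y-1)=A^{1/2}\operatorname{sn}(z/2;A^{1/2})$ completes the proof. ∎

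## 7. The modulus $E_\phi$ and the Boutroux equations

Up to a constant factor, the integral defining $G_\phi$ is a regularised area of $C_E$ in the metric $|\lambda|^2$. Eynard and Oukassi [5] obtain Boutroux curves by minimising such an area over all moduli. Here only $E$ varies.

**Proposition 7.1.** *The limits defining $G_\phi$ and $D$ exist. The function $G_\phi$ is of class $C^1$, is strictly convex, and tends to $+\infty$ with $|E|$. Its gradient is*
$$
\nabla G_\phi(E)=D(E)-\pi\kappa e^{-2i\phi}. \tag{7.1}
$$
*Outside $\Sigma$ it is smooth, with $\Delta G_\phi=\mathcal A$. Near $\Sigma$ one has $\mathcal A(E)\ll\operatorname{dist}(E,\Sigma)^{-1+1/N}$.*

*Proof.* For large $u$,
$$
\operatorname{sgn}V=\operatorname{sgn}(v_Nu^N)\bigl(1+i\operatorname{Im}(v_{N-2}v_N^{-1}u^{-2})+O(u^{-3})\bigr).
$$
As $N\ge3$, the explicit terms have mean zero on circles. So $D(0)$ exists. Up to a real linear function of $E$, $G_\phi$ is therefore the integral over $\mathbb C$ of
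$$
k(E,u)=|E+V|-|V|-\operatorname{Re}(E\,\overline{\operatorname{sgn}V}).
$$
This integrand is non-negative and is $O(|u|^{-N})$ at infinity. Its gradient $\operatorname{sgn}(E+V)-\operatorname{sgn}V$ is bounded and is also $O(|u|^{-N})$. Dominated convergence gives the $C^1$ property and (7.1).

On any given line in the $E$-plane, $k$ is strictly convex for almost every $u$. Hence $G_\phi$ is strictly convex. On the set where $|V|\le|E|/4$ and $\operatorname{Re}(E\bar V)\le0$ we have $k\ge|E|/2$. The area of this set is $\asymp|E|^{2/N}$ for large $E$, so $G_\phi(E)/|E|\to\infty$.

Near a simple root of $E+V(u)$, take $V$ as a local coordinate. After a partition of unity, the singular part of the integral is a convolution of $|E|$ with a smooth function. This proves smoothness outside $\Sigma$, and $\Delta|E|=1/|E|$ gives $\Delta G_\phi=\mathcal A$.

Finally, let $E_c\in\Sigma$. Near a root of $E_c+V$ of order $j$, $2\le j\le N$, write $E_c+V=w^j$. Its contribution to $\mathcal A(E)$ is $O\bigl(|E-E_c|^{-1+2/j}\log(1/|E-E_c|)\bigr)$, which gives the last estimate. ∎

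In genus one the minimisation reduces to the classical period conditions. Let $Z_{\mathbf a},Z_{\mathbf b}$ and $\omega_{\mathbf a},\omega_{\mathbf b}$ be the periods of $\lambda$ and $\omega$ on a canonical basis of cycles. Consider the condition
$$
(Z_{\mathbf a},Z_{\mathbf b})=b_0\bigl(\operatorname{Im}(e^{-i\phi}\omega_{\mathbf a}),\operatorname{Im}(e^{-i\phi}\omega_{\mathbf b})\bigr)\quad\text{for some }b_0\in\mathbb C. \tag{7.2}
$$

**Lemma 7.2.** *If $Z_{\mathbf a}\omega_{\mathbf b}-Z_{\mathbf b}\omega_{\mathbf a}\in i\mathbb R$, then (7.2) is equivalent to $\operatorname{Re}(e^{i\phi}Z_{\mathbf a})=\operatorname{Re}(e^{i\phi}Z_{\mathbf b})=0$.*

*Proof.* Under (7.2), $Z_{\mathbf a}\omega_{\mathbf b}-Z_{\mathbf b}\omega_{\mathbf a}$ equals $b_0e^{i\phi}$ times a non-zero real number. So $b_0e^{i\phi}\in i\mathbb R$, as required.

Conversely, suppose that $x_{\mathbf a,\mathbf b}=ie^{i\phi}Z_{\mathbf a,\mathbf b}$ are real. Then
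$$
x_{\mathbf a}\operatorname{Im}(e^{-i\phi}\omega_{\mathbf b})-x_{\mathbf b}\operatorname{Im}(e^{-i\phi}\omega_{\mathbf a})=\operatorname{Im}\bigl(i(Z_{\mathbf a}\omega_{\mathbf b}-Z_{\mathbf b}\omega_{\mathbf a})\bigr)=0,
$$
which is (7.2). ∎

**Proposition 7.3.** *Let $N=3$, or let $N=4$ and $v_1=0$. A point $E\notin\Sigma$ equals $E_\phi$ if and only if (7.2) holds. For $V=2u^3-6u$, one has $E_\phi=4$ exactly when $\cos\phi=0$, and $E_\phi=-4$ exactly when $\sin\phi=0$.*

*Proof.* Lemma 4.1, (7.1) and Riemann's bilinear relation give
$$
2e^{i\phi}\nabla G_\phi(E)=Z_{\mathbf a}\operatorname{Im}(e^{-i\phi}\omega_{\mathbf b})-Z_{\mathbf b}\operatorname{Im}(e^{-i\phi}\omega_{\mathbf a}). \tag{7.3}
$$
This proves the first assertion.

For the second, let $E\to4$ along a line, with $\mathbf a$ the vanishing cycle. Then $Z_{\mathbf a}\ll E-4$ and $\omega_{\mathbf b}\ll\log(1/|E-4|)$. Also $Z_{\mathbf b}\to\pm48\sqrt3/5$ and $\omega_{\mathbf a}\to\pm\pi i/\sqrt3$. Thus $\nabla G_\phi(4)=0$ if and only if $\cos\phi=0$. The case $E=-4$ follows by symmetry. ∎

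*Remark 7.1.* Comparing the coefficients of $e^{-i\phi}$ in (7.3) gives $Z_{\mathbf a}\omega_{\mathbf b}-Z_{\mathbf b}\omega_{\mathbf a}=-4\pi i\kappa$. For real $\kappa$, Lemma 7.2 therefore identifies $E_\phi$ with the solution of the classical Boutroux equations. In particular the modulus in Theorem 2.5 is that of $(\mathrm P_{\rm I})$, for every $\mu>0$.
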